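\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qand}{\quad\text{and}\quad}

\begin{document}

\title[Stable isomorphism of operator spaces]{A short proof of the stable isomorphism theorem for operator spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Eleftherakis and Kakariadis that identifies stable isomorphism of operator spaces with strong $\Delta$-equivalence in the $\sigma$-unital, the separable and the unital cases.
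The stable isomorphism is read off from the polar decomposition of a generic matrix over a ternary ring of operators.
The converse comes from dilating two representations alternately.
No absorption argument, Hilbert module, multiplier algebra or injective envelope is needed.
\end{abstract}

\maketitle

\section{Introduction}

Morita equivalence entered the theory of C*-algebras with Rieffel's work on induced representations \cite{Rie74}.
Soon afterwards Brown, Green and Rieffel \cite{Bro77, BGR77} proved that two $\sigma$-unital C*-algebras are strongly Morita equivalent exactly when they become isomorphic after tensoring with the compact operators.
Eleftherakis \cite{Ele16} extended this to nonselfadjoint algebras by means of ternary rings of operators (TRO's).
Eleftherakis and Kakariadis \cite{EK17} then treated operator spaces.
Their relation, strong $\Delta$-equivalence, asks that in suitable completely isometric representations
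\begin{equation}\label{eq:tro}
X = [M_2 Y M_1^*] \qand Y = [M_2^* X M_1],
\end{equation}
where $M_1, M_2$ are TRO's and the brackets denote closed linear spans.
Their main theorem \cite[Section 4]{EK17} has three parts.
\begin{enumerate}
\item[(a)] Stable isomorphism always implies strong $\Delta$-equivalence.
\item[(b)] Relation (\ref{eq:tro}) implies stable isomorphism if $M_1$ and $M_2$ supply countable approximate units for $X$ and $Y$ (in the sense of Corollary \ref{C: sigma} below).
\item[(c)] The two notions agree for separable operator spaces, and also for unital operator spaces.
\end{enumerate}

The proof of (a) in \cite{EK17} goes through the transitivity of strong $\Delta$-equivalence.
This rests on induced representations of operator bimodules, on the multiplier algebras inside the injective envelope, and on the oplication theorem.
The last two tools return in the unital case of (c).
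For (b), approximate units are first put in the form $\sum m_i m_i^*$ by a lemma of Brown \cite[Lemma 2.3]{Bro77}.
These give complemented embeddings into spaces of infinite columns, and an absorption argument is run in both directions and on both sides.

Later work has sharpened the statement.
Eleftherakis \cite{Ele19}, and Eleftherakis and Papapetros \cite{EP20}, characterised stable isomorphism by building the countability into the equivalence relation.
Koutsonikos-Kouloumpis \cite{Kou25} turned the absorption argument into explicit formulas, and showed that the stable isomorphism is given by multiplication with unitaries.

In this paper we prove (a), (b) and (c) by a different and shorter route.
The only result that we quote from operator space theory is the factorisation theorem for completely bounded maps (Theorem \ref{T: factor}).

Section \ref{S: Delta} contains part (a).
Applying the factorisation theorem alternately to $X \otimes \K$ and to $Y \otimes \K$ gives one representation in which both families of matrix units act by multiplication (Lemma \ref{L: dilation}).
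There $X$ and $Y$ are corners of the same space, and the TRO's can be written down (Theorem \ref{T: stable gives delta}).
Iterated dilations are familiar from Dritschel and McCullough \cite{DM05}, and the TRO's are modelled on the composite TRO's of \cite[Theorem 2.1]{Ele16}.

Section \ref{S: stable} contains parts (b) and (c).
The main observation is that a generic infinite matrix over a separable TRO has dense range in the module sense, and so does its adjoint (Lemma \ref{L: generic}).
The polar parts of two such matrices implement the stable isomorphism (Theorem \ref{T: key}).
The use of polar decomposition for maps of this kind is taken from the proof of Kasparov's stabilisation theorem by Mingo and Phillips \cite{MP84}; see also \cite[Proposition 3.8 and Theorem 6.2]{Lan95}.
Our addition is the category argument, which reaches the isomorphism in one step, without stabilisation, absorption or Brown's lemma.
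It then remains to check that countably many elements of $M_1$ and $M_2$ suffice in (\ref{eq:tro}) (Corollaries \ref{C: sigma}, \ref{C: sep} and \ref{C: unital}).
For unital spaces this follows from a $2 \times 2$ matrix estimate, based on the row and column norms that Blecher and Neal \cite{BN11} use to characterise unitaries.

The remaining results of \cite{EK17}, such as those on transitivity, second duals and TRO envelopes, are neither used nor reproved here.

\section{Preliminaries}\label{S: Pre}

Operator spaces are norm closed subspaces of $\B(H,K)$, for Hilbert spaces $H$ and $K$.
Such a space is \emph{unital} when $H = K$ and it contains $I_H$.
We write $[S]$ for the norm closed linear span of a set $S$ of operators, and we use the rule $[[S]T] = [ST] = [S[T]]$ without comment.

\subsection{Ternary rings of operators}

A \emph{TRO} is an operator space $M$ with $MM^*M \subseteq M$.
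The spaces $[MM^*]$ and $[M^*M]$ are then C*-algebras.
Moreover $M = [MM^*M]$, because $m = \lim_n m(m^*m)^{1/n}$.

\begin{definition}[\cite{EK17}]
Operator spaces $X \subseteq \B(K_1,K_2)$ and $Y \subseteq \B(H_1,H_2)$ are \emph{strongly TRO equivalent} by the TRO's $M_i \subseteq \B(H_i,K_i)$, $i = 1,2$, if (\ref{eq:tro}) holds.
They are \emph{strongly $\Delta$-equivalent} if some completely isometric copies of them are strongly TRO equivalent.
\end{definition}

Whenever (\ref{eq:tro}) holds we put
\[
A = [M_2M_2^*], \quad B = [M_1M_1^*], \quad C = [M_2^*M_2], \quad D = [M_1^*M_1].
\]
From $M_i = [M_iM_i^*M_i]$ we get
\begin{equation}\label{eq:module}
X = [AX] = [XB] \qand Y = [CY] = [YD].
\end{equation}

\subsection{Infinite matrices}

Let $\K$ be the compact operators on $\ell^2$, with matrix units $e_{kl}$.
For $X \subseteq \B(H,K)$, let $\K_\infty(X) \subseteq \B(H \otimes \ell^2, K \otimes \ell^2)$ be the closed span of the operators $x \otimes e_{kl}$, that is, the closure of the finitely supported matrices over $X$.
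The spaces $X$ and $Y$ are \emph{stably isomorphic} if there is a complete isometry of $\K_\infty(X)$ onto $\K_\infty(Y)$.

Multiplying matrix units gives $[\K_\infty(X)\K_\infty(Y)] = \K_\infty([XY])$ whenever the products are defined, and clearly $\K_\infty(X)^* = \K_\infty(X^*)$.
Hence $\K_\infty(M)$ is a TRO when $M$ is, and relations (\ref{eq:tro}) and (\ref{eq:module}) persist when $\K_\infty$ is applied to every space in them.

\subsection{Completely bounded maps}

We need the factorisation theorem of Haagerup, Paulsen and Wittstock in the following form; see \cite[Theorems 8.2 and 8.4]{Pau02}.

\begin{theorem}\label{T: factor}
Let $Z \subseteq \B(E)$ be an operator space and let $\phi \colon Z \to \B(L)$ be a linear map with $\|\phi\|_{\mathrm{cb}} = 1$.
Then there are a $*$-representation $\pi \colon \B(E) \to \B(L')$ and isometries $V, W \colon L \to L'$ such that $\phi(z) = V^*\pi(z)W$ for all $z \in Z$.
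\end{theorem}

\section{Strong $\Delta$-Equivalence}\label{S: Delta}

We begin by merging two representations of an operator space into a third, which retains the left and right multiplications of both.
Statements of this type are usually derived from multiplier theory \cite[Sections 4.5 and 4.6]{BLM04}.

\begin{lemma}\label{L: dilation}
Let $Z \neq 0$ be an operator space and let $\iota_j \colon Z \to \B(E_j)$, $j = 0,1$, be complete isometries.
Then there are a complete isometry $\rho \colon Z \to \B(H,K)$ and $*$-preserving linear contractions $\alpha_j \colon \B(E_j) \to \B(K)$ and $\beta_j \colon \B(E_j) \to \B(H)$ such that
\begin{align*}
a\,\iota_j(z) = \iota_j(z') \quad & \Longrightarrow \quad \alpha_j(a)\rho(z) = \rho(z'), \\
\iota_j(z)\,a = \iota_j(z') \quad & \Longrightarrow \quad \rho(z)\beta_j(a) = \rho(z')
\end{align*}
for all $a \in \B(E_j)$ and $z, z' \in Z$.
\end{lemma}

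\begin{proof}
Read the subscripts of $\iota$ and $E$ modulo $2$.
We construct $*$-representations $\pi_n \colon \B(E_n) \to \B(L_n)$ for which $\rho_n := \pi_n \circ \iota_n$ is completely isometric, starting from $\pi_0 = \mathrm{id}$.
Given $\pi_n$, Theorem \ref{T: factor} applied to $\rho_n \circ \iota_{n+1}^{-1}$ yields $\pi_{n+1}$ and isometries $V_n, W_n \colon L_n \to L_{n+1}$ with
\begin{equation}\label{eq:compress}
\rho_n(z) = V_n^*\rho_{n+1}(z)W_n.
\end{equation}
This identity forces the complete contraction $\rho_{n+1}$ to be completely isometric.

Let $K$ and $H$ be the Hilbert space inductive limits of $(L_n,V_n)$ and $(L_n,W_n)$.
Thus we have isometries $v_n \colon L_n \to K$ and $w_n \colon L_n \to H$ such that
\[
v_{n+1}V_n = v_n, \quad w_{n+1}W_n = w_n, \quad v_nv_n^* \uparrow I_K, \quad w_nw_n^* \uparrow I_H.
\]
The forms $(w_n\xi, v_n\eta) \mapsto \langle \rho_n(z)\xi, \eta \rangle$ have norm $\|z\|$, and they extend one another by (\ref{eq:compress}).
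So they define $\rho(z) \in \B(H,K)$ with $v_n^*\rho(z)w_n = \rho_n(z)$ for all $n$.
The operators
\[
r_n(z) := v_n\rho_n(z)w_n^* = v_nv_n^*\,\rho(z)\,w_nw_n^*
\]
satisfy $r_n(z) \to \rho(z)$ and $r_n(z)^* \to \rho(z)^*$ strongly.
Hence $\rho$ is a complete contraction, and it is completely isometric because its compression $\rho_0$ is.

For $j = 0,1$ fix a free ultrafilter $\omega_j$ on $\{n \mid n \equiv j \bmod 2\}$, and define
\[
\alpha_j(a) = \lim_{\omega_j} v_n\pi_n(a)v_n^* \qand \beta_j(a) = \lim_{\omega_j} w_n\pi_n(a)w_n^*
\]
in the weak operator topology.
These are $*$-preserving linear contractions.
If $a\,\iota_j(z) = \iota_j(z')$ and $n \equiv j \bmod 2$, then $\pi_n(a)\rho_n(z) = \rho_n(z')$, and so
\[
\big(v_n\pi_n(a)v_n^*\big)\, r_n(z) = r_n(z').
\]
Along $\omega_j$ the first factor is bounded and converges weakly, while the second converges strongly.
Therefore $\alpha_j(a)\rho(z) = \rho(z')$.
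If instead $\iota_j(z)\,a = \iota_j(z')$, pass to the limit in $\big(w_n\pi_n(a^*)w_n^*\big)\, r_n(z)^* = r_n(z')^*$ and take adjoints.
\end{proof}

The next result contains \cite[Theorem 4.3]{EK17}.

\begin{theorem}\label{T: stable gives delta}
If two operator spaces are stably isomorphic, then they are strongly $\Delta$-equivalent, and the TRO's can be chosen separable.
\end{theorem}

\begin{proof}
Call the spaces $X_0$ and $X_1$.
We may assume that they are non-zero.
Viewing $\B(K_1,K_2)$ as a corner of $\B(K_1 \oplus K_2)$, we may also assume that $X_j \subseteq \B(F_j)$ for Hilbert spaces $F_j$.
By hypothesis there is an operator space $Z$ with complete isometries $\iota_j$ onto $\K_\infty(X_j) \subseteq \B(F_j \otimes \ell^2)$.
Apply Lemma \ref{L: dilation}, and put $R = \rho(Z)$ and $\theta_j = \rho \circ \iota_j^{-1} \colon \K_\infty(X_j) \to R$.
Identifying $\K$ with $I \otimes \K$ we have
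\begin{equation}\label{eq:action}
\alpha_j(a)\theta_j(z) = \theta_j(az) \qand \theta_j(z)\beta_j(a) = \theta_j(za)
\end{equation}
for $a \in \K$ and $z \in \K_\infty(X_j)$.
The C*-algebras
\[
\A_2 = \mathrm{C}^*\big(\alpha_0(\K) \cup \alpha_1(\K)\big) \qand \A_1 = \mathrm{C}^*\big(\beta_0(\K) \cup \beta_1(\K)\big)
\]
are separable.
Their generating sets are selfadjoint, so (\ref{eq:action}) gives $\A_2 R \A_1 \subseteq R$.

Consider the selfadjoint elements $p_j = \alpha_j(e_{11}) \in \A_2$ and $q_j = \beta_j(e_{11}) \in \A_1$, and the completely isometric copy $R_j = \theta_j(X_j \otimes e_{11})$ of $X_j$.
By (\ref{eq:action}) we have
\[
p_jRq_j = p_jR_jq_j = R_j \qand [\A_2R_j\A_1] = R,
\]
the latter because $x \otimes e_{kl} = e_{k1}(x \otimes e_{11})e_{1l}$.
The spaces $M_2 = [p_0\A_2p_1]$ and $M_1 = [q_0\A_1q_1]$ are separable TRO's, and
\[
[M_2R_1M_1^*] = [p_0\A_2\,p_1R_1q_1\,\A_1q_0] = [p_0Rq_0] = R_0.
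\]
In the same way $[M_2^*R_0M_1] = [p_1Rq_1] = R_1$.
\end{proof}

\section{Stable Isomorphism}\label{S: stable}

The other direction rests on the following application of Baire's theorem.

\begin{lemma}\label{L: generic}
Let $M$ be a separable TRO and let $N = \K_\infty(M)$.
Then all $t$ in a dense $G_\delta$ subset of $N$ satisfy
\[
[tN^*] = [NN^*] \qand [t^*N] = [N^*N].
\]
\end{lemma}

\begin{proof}
For $a \in [NN^*]$ and $\eps > 0$ consider the open set
\[
G(a,\eps) = \{ t \in N \mid \|a - ts^*\| < \eps \text{ for some } s \in N \}.
\]
To see that it is dense, let $t_0 \in N$ be finitely supported.
Choose finitely supported $r_i, s_i \in N$ with $\|a - \sum_{i=1}^k r_is_i^*\| < \eps$, and regard $t_0$ and all $r_i, s_i$ as $n \times n$ matrices for one large $n$.
For $\delta > 0$ form the block rows
\[
t = \begin{pmatrix} t_0 & \delta r_1 & \cdots & \delta r_k \end{pmatrix}
\qand
s = \begin{pmatrix} 0 & \delta^{-1}s_1 & \cdots & \delta^{-1}s_k \end{pmatrix},
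\]
and pad them with zeros to get elements of $N$.
Then $ts^* = \sum_i r_is_i^*$, so $t \in G(a,\eps)$, and $t \to t_0$ as $\delta \to 0$.

Let $a$ run through a countable dense subset of $[NN^*]$, and $\eps$ through the positive rationals.
By Baire's theorem the sets $G(a,\eps)$ intersect in a dense $G_\delta$, whose elements satisfy $[tN^*] = [NN^*]$.
Applying this to $M^*$ and taking adjoints gives a dense $G_\delta$ on which $[t^*N] = [N^*N]$.
Now intersect the two.
\end{proof}

\begin{lemma}\label{L: polar}
Let $N$ and $t$ be as in Lemma \ref{L: generic}, let $t = u|t|$ be the polar decomposition of the Hilbert space operator $t$, and put $J = [N^*N]$.
Then $[uJ] = N$, and $u^*uc = c = cu^*u$ for all $c \in J$.
\end{lemma}

\begin{proof}
We have $[tJ] = [tN^*N] = [NN^*N] = N$, and so $[t^*tJ] = [t^*N] = J$.
As $|t| \in J$, it follows that $J = [|t|^2J] \subseteq [|t|J] \subseteq J$.
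Thus $J = [|t|J]$, and $[uJ] = [tJ] = N$.
Moreover $u^*u|t| = |t|$ now gives $u^*uc = c$ for all $c \in J$, and the last identity follows by taking adjoints.
\end{proof}

\begin{theorem}\label{T: key}
Suppose that $X$, $Y$ and the TRO's $M_1, M_2$ satisfy \textup{(\ref{eq:tro})}, and that there are countable sets $P_i, Q_i \subseteq M_i$ with
\begin{equation}\label{eq:countable}
X \subseteq [P_2YP_1^*] \qand Y \subseteq [Q_2^*XQ_1].
\end{equation}
Then there are partial isometries $u_1, u_2$ such that $y \mapsto u_2yu_1^*$ is a complete isometry of $\K_\infty(Y)$ onto $\K_\infty(X)$.
\end{theorem}

\begin{proof}
The TRO generated by $P_i \cup Q_i$ is separable and lies in $M_i$.
By (\ref{eq:countable}) these two TRO's still satisfy (\ref{eq:tro}), so we may assume that $M_1$ and $M_2$ are separable.
Put $N_i = \K_\infty(M_i)$ and $J_i = [N_i^*N_i]$, and take $u_i$ from Lemma \ref{L: polar}.

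By (\ref{eq:module}) we have $\K_\infty(Y) = [J_2\K_\infty(Y)J_1]$.
Hence $u_2^*(u_2yu_1^*)u_1 = y$ for all $y \in \K_\infty(Y)$.
The complete contraction $y \mapsto u_2yu_1^*$ thus has a completely contractive left inverse, and is a complete isometry.
Its range is therefore closed, and equals
\[
[u_2J_2\K_\infty(Y)J_1u_1^*] = [N_2\K_\infty(Y)N_1^*] = \K_\infty(X). \qedhere
\]
\end{proof}

Condition (\ref{eq:countable}) holds for separable TRO's.
So Theorems \ref{T: stable gives delta} and \ref{T: key} show that \emph{two arbitrary operator spaces are stably isomorphic if and only if they are strongly $\Delta$-equivalent by separable TRO's}; compare with \cite{Ele19, EP20}.

It remains to verify (\ref{eq:countable}) under each hypothesis of \cite{EK17}.
The hypotheses are symmetric in $X$ and $Y$, so we only treat $X$.
Note that each element of a closed span $[S]$ lies in the closed span of a countable subset of $S$.
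In particular, for countable sets $S \subseteq A$ and $T \subseteq B$ there are countable $P_i \subseteq M_i$ with $S \subseteq [P_2P_2^*]$ and $T \subseteq [P_1P_1^*]$, and then
\begin{equation}\label{eq:SXT}
[SXT] \subseteq [P_2(P_2^*XP_1)P_1^*] \subseteq [P_2YP_1^*].
\end{equation}

We start with \cite[Theorem 4.6 and Corollary 4.7]{EK17}.
The partial sums in item (i) are required there to be contractions, which we do not need.

\begin{corollary}\label{C: sigma}
Suppose that $X$, $Y$ and the TRO's $M_1, M_2$ satisfy \textup{(\ref{eq:tro})}.
Each of the following conditions implies that $X$ and $Y$ are stably isomorphic.
\begin{enumerate}
\item[(i)] There are sequences $(m_i), (n_i)$ in $M_2$ and $(f_i), (g_i)$ in $M_1$ such that
\[
\sum_i m_im_i^*x = x = \sum_i xf_if_i^* \qand \sum_i n_i^*n_iy = y = \sum_i yg_i^*g_i
\]
in norm, for all $x \in X$ and $y \in Y$.
\item[(ii)] The C*-algebras $A, B, C, D$ have countable approximate identities.
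\end{enumerate}
\end{corollary}

\begin{proof}
In case (i) every $x \in X$ is the iterated sum $\sum_i \sum_j m_i(m_i^*xf_j)f_j^*$, so we can take $P_2 = \{m_i\}$ and $P_1 = \{f_j\}$.
In case (ii) let $S$ and $T$ be countable approximate identities of $A$ and $B$.
Then $X = [SXT]$ by (\ref{eq:module}), and (\ref{eq:SXT}) applies.
In both cases Theorem \ref{T: key} gives the result.
\end{proof}

Next comes \cite[Corollary 4.8]{EK17}.

\begin{corollary}\label{C: sep}
For separable operator spaces, strong $\Delta$-equivalence is the same as stable isomorphism.
\end{corollary}

\begin{proof}
One implication is Theorem \ref{T: stable gives delta}.
For the other, pass to completely isometric copies that satisfy (\ref{eq:tro}).
A countable dense subset of $X = [M_2YM_1^*]$ lies in $[P_2YP_1^*]$ for some countable $P_i \subseteq M_i$.
Hence so does $X$, and Theorem \ref{T: key} applies.
\end{proof}

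In the unital case the representations that give (\ref{eq:tro}) need not preserve the units.
However they preserve the norms of rows and columns, and this is enough; compare with \cite{BN11}.

\begin{lemma}\label{L: unit}
Let $X$ be the image of a unital operator space under a complete isometry $\phi$, and let $e = \phi(I)$.
Then $\|e^*x\| = \|x\| = \|xe^*\|$ for all $x \in X$.
\end{lemma}

\begin{proof}
Let $x = \phi(x_0)$ have norm one.
Splitting the matrix below into its diagonal and off-diagonal parts gives
\[
2 = \|I + x_0x_0^*\| = \left\| \begin{pmatrix} e & x \end{pmatrix} \right\|^2
= \left\| \begin{pmatrix} e^*e & e^*x \\ x^*e & x^*x \end{pmatrix} \right\|
\leq 1 + \|e^*x\|.
\]
Hence $\|e^*x\| = 1$.
Using columns in place of rows gives $\|xe^*\| = 1$.
\end{proof}

We finish with \cite[Corollary 4.10]{EK17}.

\begin{corollary}\label{C: unital}
For unital operator spaces, strong $\Delta$-equivalence is the same as stable isomorphism.
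\end{corollary}

\begin{proof}
Again one implication is Theorem \ref{T: stable gives delta}.
For the other, let $X$ and $Y$ be completely isometric copies that satisfy (\ref{eq:tro}), and let $e \in X$ be the image of the unit.
As $X = [AX]$, an approximate identity of $A$ provides a selfadjoint $a \in A$ with $\|e - ae\| < 1$.
For $x \in X$, Lemma \ref{L: unit} applied to $x - ax \in X$ gives
\[
\|x - ax\| = \|e^*(x - ax)\| = \|(e - ae)^*x\| \leq \|e - ae\| \, \|x\|.
\]
Thus $x \mapsto ax$ is an invertible operator on the Banach space $X$, and $X = aX$.
Likewise $X = Xb$ for a selfadjoint $b \in B$ with $\|e - eb\| < 1$.
So $X = aXb$, and we conclude by (\ref{eq:SXT}) and Theorem \ref{T: key}.
\end{proof}

\begin{remark}
Suppose in Theorem \ref{T: key} that $X$ and $Y$ act non-degenerately, meaning that the ranges of each of $X$, $X^*$, $Y$ and $Y^*$ span a dense subspace.
Then the identities $u_2^*u_2y = y = yu_1^*u_1$ and $\K_\infty(X) = u_2\K_\infty(Y)u_1^*$ force $u_1$ and $u_2$ to be unitaries, as in \cite{Kou25}.
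\end{remark}

\begin{remark}
If $M_1 = M_2 = M$, then we may replace the four sets in (\ref{eq:countable}) by their union and take $u_1 = u_2 = u$.
The map $y \mapsto uyu^*$ then respects products and adjoints.
For $\sigma$-unital C*-algebras $X = [MM^*]$ and $Y = [M^*M]$, Corollary \ref{C: sigma}(ii) therefore gives a $*$-isomorphism $Y \otimes \K \simeq X \otimes \K$.
So the argument also proves the theorem of Brown, Green and Rieffel \cite{BGR77}.
\end{remark}

\end{document}
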